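\documentclass[aps,pra,10pt,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\begin{document}
\title{Optimal concentration of unknown atomic entangled states via
collective cavity decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that collective cavity decay concentrates $n$ copies of a completely
unknown pure two-atom state. In the ideal limit the output is exactly
maximally entangled, for any cavity decay rate and any nonzero detection
efficiency. When the scheme is followed by swapping along a chain of partially
entangled links, its average yield is within an $n$-independent number of ebits
of the best local protocol, even one that knows the states. For two equally
entangled links we find the optimum to be
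$nH-\sigma\sqrt{n/\pi}-\frac12\log_2 n+O(1)$, where $H$ and $\sigma^2$ are the
entropy and the entropy variance of one pair.
\end{abstract}

\maketitle

Teleportation and entanglement-based cryptography work best with maximally
entangled states~\cite{tele,ekert}, while real sources deliver states that are
only partially entangled and often poorly characterized. Entanglement
concentration~\cite{bbps} recovers maximal entanglement from such pure states by
local operations and classical communication (LOCC). A good concentration scheme
should need no knowledge of its input, waste little entanglement, and use
interactions that the hardware already has.

Schemes based on swapping~\cite{bvk}, linear optics~\cite{zhao} and cavity
QED~\cite{yang,peng} process two pairs at a time in a known Schmidt basis.
Orthey \textit{et al}.~\cite{orthey} recently found the limits of concatenated
two-qubit operations for an unknown basis. For two parties with unrestricted
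local operations, Matsumoto and Hayashi~\cite{mh} showed that measuring the total
spin of a block is optimal for unknown states. This measurement can be made by a
quantum circuit~\cite{bcg} or by an engineered coupling to a bosonic
mode~\cite{ouyang}. Less is known when the pairs are joined through intermediate
nodes. Hardy and Song~\cite{hs} identified chains for which the yield of the
weakest link is attainable, and left the general optimum open.

Cavity decay can itself create and process
entanglement~\cite{plenio,bose,beige,chen}, and it can be used to probe
collective dark states~\cite{dicke,ganesh}. Cao, Zhang and Yang~\cite{cao}
applied it to concentration. In their scheme Alice shares one pair
$a\ket{eg}+b\ket{ge}$ with Bob and an identical pair with Charlie, and interferes
the light leaking from two cavities. The fidelity is
$|b|^2/(|b|^2+|a|^2\alpha^2\eu^{-2kt_2})$, where $\alpha$ is a transfer
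amplitude, $k$ the decay rate and $t_2$ the detection window. The Schmidt basis
must be known, and two pairs give less than one Bell pair. Here we keep their
atoms and their interaction but let $n$ atoms share each cavity. We show that
the decay then carries out the Matsumoto--Hayashi protocol exactly
[Eq.~(\ref{out})], and we bound its errors [Eq.~(\ref{err})]. We also determine
the optimal yield of any pure-state chain up to an additive constant
[Eq.~(\ref{oneshot})], and prove that our scheme attains it up to a constant for
unknown states [Eqs.~(\ref{gap}) and (\ref{asym})]. Throughout, $\log$ has base
2 and $\E$ denotes an average.

Each atom has ground states $\ket g$, $\ket e$ and an excited state $\ket r$. A
laser drives $\ket e\to\ket r$ with coupling $\epsilon_i\Omega$ at atom $i$, and
the cavity mode $\hat a$ drives $\ket r\to\ket g$ with coupling $g$. Both have a
large detuning $\Delta$. Eliminating $\ket r$ as in Refs.~\cite{bose,cao} gives,
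between photon emissions,
\begin{equation}\label{ham}
H_{\rm eff}=i\delta(\hat a\Lambda^\dagger-\hat a^\dagger\Lambda)
+\chi\hat a^\dagger\hat aN_g-ik\hat a^\dagger\hat a .
\end{equation}
Here $\delta=g\Omega/\Delta$, $\Lambda=\sum_i\epsilon_i\ket g_i\!\bra e$, $\chi$
is the cavity light shift and $N_g$ counts the atoms in $\ket g$. The laser light
shift is assumed to be compensated. An emission corresponds to the jump operator
$\sqrt{2k}\,\hat a$. We allow any $\delta,k>0$ and any real $\chi$, and postpone
spontaneous emission. For now all $\epsilon_i=1$, so that $\Lambda=J_-$ is the
collective lowering operator.

Call a word in the letters $g,e$ admissible if no prefix has more $e$'s than
$g$'s. The set $W_m$ of admissible words of length $n$ with $m$ letters $e$,
$0\le m\le n/2$, has
\begin{equation}
d_m=\binom nm-\binom n{m-1}
\end{equation}
elements. Clebsch--Gordan coupling of one atom at a time assigns to each
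admissible word $w$ a dark state, $J_-\ket{v_w}=0$. We start from
$\ket{v_g}=\ket g$. If $u$ has $h$ more $g$'s than $e$'s, then
\begin{subequations}\label{cg}
\begin{align}
\ket{v_{ug}}&=\ket{v_u}\ket g,\\
\ket{v_{ue}}&=\frac{\sqrt h\ket{v_u}\ket e-\ket{v'_u}\ket g}{\sqrt{h+1}}
\quad(h\ge1),
\end{align}
\end{subequations}
where $\ket{v'_u}=J_+\ket{v_u}/\sqrt h$. For $w\in W_m$ the total spin is
$j=n/2-m$. The normalized vectors $\ket{m,\nu,w}\propto J_+^\nu\ket{v_w}$,
$0\le\nu\le2j$, form a real orthonormal basis. Collective operators conserve $m$
and act only on $\nu$, in a way that does not depend on $w$.

We first treat one link. Alice and Bob share $n$ copies of an arbitrary entangled
state $\ket\psi=(G\otimes1)(\ket{gg}+\ket{ee})$. The $2\times2$ matrix $G$ is
unknown, and $GG^\dagger$ has eigenvalues $p\ge q>0$ with $p+q=1$. Since the basis
is real, $(\ket{gg}+\ket{ee})^{\otimes n}=\sum\ket{m,\nu,w}\ket{m,\nu,w}$. Since
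$G^{\otimes n}$ is the exponential of a collective operator, it acts as a matrix
$G_m$ on $\nu$ alone. This gives the decomposition of Ref.~\cite{mh},
\begin{equation}\label{dec}
\ket\psi^{\otimes n}=\sum_m\sqrt{P_m}\,\ket{\xi_m}\otimes
\frac1{\sqrt{d_m}}\sum_{w\in W_m}\ket w\ket w ,
\end{equation}
where the unit vector $\ket{\xi_m}$ describes the two $\nu$ labels and the last
factor describes the two $w$ labels. Diagonalizing $GG^\dagger$ shows that
$G_mG_m^\dagger$ has the eigenvalues $\pi_K=p^{n-K}q^K$, $m\le K\le n-m$. Hence
\begin{equation}\label{pm}
P_m=d_m\sum_{K=m}^{n-m}\pi_K .
\end{equation}

Each party places its $n$ atoms in its own empty cavity and switches on the
laser. Both $H_{\rm eff}$ and the jumps leave $m$ and $w$ untouched. The number
$N=\nu+\hat a^\dagger\hat a$ is conserved by $H_{\rm eff}$ and drops by one at
each jump. In a block with $N\ge1$, every eigenvalue of $H_{\rm eff}$ has a
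negative imaginary part. Indeed, an eigenvector with a real eigenvalue would have
$\langle\hat a^\dagger\hat a\rangle=0$ and so would be $\ket{m,N,w}\ket0$. But
$H_{\rm eff}$ gives this vector a nonzero one-photon component, a contradiction.
The no-jump probability in each such block therefore decays exponentially. The
system emits exactly $N$ photons and comes to rest in $\ket{v_w}\ket0$.

Now we turn to the detection stage. Each party applies the global pulse
$\exp(-i\pi J_x)$, which takes $\nu$ to $2j-\nu$ up to a phase independent of
$w$, and lets the atoms decay again. Exactly $2j=n-2m$ photons leave the cavity,
and the atoms return to the same dark state. A flip followed by a second emission
is familiar from double heralding~\cite{bk}. Here it measures $m$ without
disturbing $w$, so it can be repeated any number $R$ of times.

With counters of known efficiency $\eta$ and no dark counts, the total number of
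clicks is binomial with $2jR$ trials and mean $2j\eta R$. Each party estimates
$2j$ by the integer with the parity of $n$ that is nearest to the number of
clicks divided by $\eta R$. An error requires a deviation of at least $\eta R$
from the mean. By the Chernoff bound its probability is at most
\begin{equation}\label{count}
\varepsilon_R=2\exp(-\eta R/3n).
\end{equation}
For $\eta=1$ we can take $R=1$ and $\varepsilon_R=0$. Lost photons carry no
information about $w$. Thus, for complete decays and $\varepsilon_R\to0$, both
parties find the same $m$, with probability $P_m$, and hold
\begin{equation}\label{out}
\ket{\Phi_m}=\frac1{\sqrt{d_m}}\sum_{w\in W_m}\ket{v_w}\ket{v_w}.
\end{equation}
This is a known, exactly maximally entangled state of $\log d_m$ ebits, whatever
$\ket\psi$ was. No light and no message has passed between the parties. The
outputs and their probabilities are those of Ref.~\cite{mh}. By the optimality
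theorem proved there, no LOCC protocol with exactly maximally entangled outputs
for all inputs has a larger average yield in the worst case over Schmidt bases.

The same decay can also turn the dark states into plain bit strings, a step of
the Schur transform normally done by gates~\cite{bch}. We use dragging by
repeated projection~\cite{av}. For $i=n,n-1,\dots,2$ in turn, each party lowers
$\epsilon_i$ from 1 to 0 in $S$ equal steps and waits for relaxation after each
step. Let $u$ be the first $i-1$ letters of $w$. If the $i$th letter is $g$, the
state $\ket{v_u}\ket g$ is dark for every $\epsilon_i$ and nothing happens. If it
is $e$, then $H_{\rm eff}$ preserves the span of $\ket{v_u}\ket e\ket0$,
$\ket{v'_u}\ket g\ket0$ and $\ket{v_u}\ket g\ket1$. In this span the vector
\begin{equation}
\bigl(\cos\theta\ket{v_u}\ket e-\sin\theta\ket{v'_u}\ket g\bigr)\ket0,
\quad\tan\theta=\frac{\epsilon_i}{\sqrt h},
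\end{equation}
is annihilated by $H_{\rm eff}$ and $H_{\rm eff}^\dagger$, and its orthogonal
complement decays by the argument above. The no-jump evolution therefore projects
onto this vector. It equals $\ket{v_{ue}}\ket0$ at $\epsilon_i=1$ and
$\ket{v_u}\ket e\ket0$ at $\epsilon_i=0$. Each step changes $\theta$ by at most
$1/S$, so the transfer amplitude is at least $\cos^S(1/S)\ge1-1/(2S)$. The two
parties together treat $2m\le n$ letters $e$. Hence they obtain
\begin{equation}\label{strings}
\frac1{\sqrt{d_m}}\sum_{w\in W_m}\ket{w_1\cdots w_n}\ket{w_1\cdots w_n}
\end{equation}
in the bare atomic basis, with fidelity at least $[1-1/(2S)]^{4m}\ge1-n/S$.

For example, three pairs give $m=1$ with probability $2pq$, and
$W_1=\{gge,geg\}$. If both parties measure their third atom in the basis
$(\ket g\pm\ket e)/\sqrt2$, Eq.~(\ref{strings}) leaves their second atoms in an
ordinary Bell state. Four pairs give at least one ebit with probability
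$3pq-p^2q^2$. Its average over Haar-random inputs is $2/7$, against $2/105$ for
the best concatenated two-qubit protocol~\cite{orthey}. These probabilities are
implicit in Ref.~\cite{mh}, but here they need no entangling gates.

We next bound the error of Eq.~(\ref{out}) when each of the $R+1$ decays lasts a
finite time $\tau$ and the atoms scatter light. For this estimate we use
instantaneous pulses and the bad-cavity model, valid for $k\gg n\delta,n|\chi|$,
in which the collective jump operator is $\sqrt\Gamma J_-$ with
$\Gamma=2\delta^2/k$~\cite{bsh}. We add arbitrary single-atom jumps of total rate
at most $\gamma_s$ per atom, and put $C=\Gamma/\gamma_s$. For scattering of the
laser from a level $\ket r$ of width $\gamma$, we have
$\gamma_s=\gamma\Omega^2/\Delta^2$, and $C=2g^2/(k\gamma)$ is the cooperativity.
Let $F$ be the average fidelity with the announced state $\ket{\Phi_m}$, counted
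as zero when the two estimates of $m$ differ.

Without scattering, the populations of $\nu$ follow a classical cascade with
rates $\Gamma_\nu=\Gamma\nu(2j+1-\nu)\ge2j\Gamma$. The time needed to reach
$\nu=0$ is at most a sum $T$ of independent exponential times with these rates.
We have $(1-y)^{-1}\le\eu^{2y}$ for $0\le y\le1/2$, and
$\sum_\nu j\Gamma/\Gamma_\nu\le\sum_{\nu=1}^{2j}1/\nu\le1+\ln n$. Therefore
\begin{equation}
\E\,\eu^{j\Gamma T}=\prod_{\nu=1}^{2j}(1-j\Gamma/\Gamma_\nu)^{-1}\le(\eu n)^2 ,
\end{equation}
and a given decay is incomplete with probability at most
$(\eu n)^2\eu^{-j\Gamma\tau}$. For $j=0$ there is nothing to decay. The
scattering generator of the $2n$ atoms has induced trace norm at most
$4n\gamma_s$, also when the click record is included in the state. By Duhamel's
formula it changes $F$ by at most $2n\gamma_s(R+1)\tau$. For any $j_0>0$ we
obtain
\begin{multline}\label{err}
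1-F\le\Pr(0<j<j_0)+2\varepsilon_R\\
+2(R+1)\bigl[(\eu n)^2\eu^{-j_0\Gamma\tau}+n\gamma_s\tau\bigr].
\end{multline}
The choice $j_0=1/2$ removes the first term and gives a bound valid for all
inputs.

If $p-q\ge\beta>0$ is promised, we can do better. By Eq.~(\ref{pm}) we may draw
$(m,K)$ jointly with probability $d_m\pi_K$ for $m\le K\le n-m$. Then $K$ is
binomial with parameters $n,q$, and $j\ge n/2-K$. Hoeffding's inequality gives
$\Pr(j<n\beta/4)\le\eu^{-n\beta^2/8}$. For $\eta=R=1$, $C\ge1$ and
$\tau=4\ln(\eu^2n^2C)/(n\beta\Gamma)$, Eq.~(\ref{err}) becomes
\begin{equation}\label{err2}
1-F\le\eu^{-n\beta^2/8}+\frac4C\Bigl[1+\frac4\beta\ln(\eu^2n^2C)\Bigr].
\end{equation}
The collective speed-up compensates for the number of scatterers, so the bound
for the whole block grows only as $\ln n$. For fixed $\eta<1$ we take $R$ of
order $n\ln C/\eta$ instead, and the bound acquires this factor.

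Now we consider a chain of $L$ links. The layout of Ref.~\cite{cao} is $L=2$,
with Alice in the middle. Link $l$ carries $n$ copies of an unknown state
$\ket{\psi_l}$, and these states need not be related. The scheme is run on every
link and the results $m_l$ are announced. A maximally entangled state can be
converted with certainty into one of smaller Schmidt rank~\cite{nielsen}. Thus
all links are reduced to the smallest rank and joined by teleportation. This last
step uses ordinary gates and Bell measurements, as in any repeater. In the ideal
limit the end nodes receive an exactly maximally entangled state, with average
yield
\begin{equation}\label{yield}
Y=\E\log\min_ld_{m_l}.
\end{equation}

It is not evident that this is efficient, since a middle node could act jointly
on its links before they are concentrated. Let $Y_{\rm opt}$ be the supremum of
$\E\log D$ over all LOCC protocols that know the input and leave the end nodes in
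a maximally entangled state of announced Schmidt rank $D$. Failure counts as
$D=1$. We bound $Y_{\rm opt}$ for arbitrary pure link states $\ket{\phi_l}$ of
any finite dimension, by extending Vidal's tail-sum bound~\cite{vidal} to several
cuts at once. Order the Schmidt probabilities of link $l$ as
$\lambda^{(l)}_1\ge\lambda^{(l)}_2\ge\cdots$, and let $I_1,\dots,I_L$ be
independent with $\Pr(I_l=i)=\lambda^{(l)}_i$.

At the end of a protocol, measure everything except the two output registers in
a product basis. This does not change the output, which is pure. The protocol is
then described by operators $M_y$ that are products over the nodes, with
$\sum_yM_y^\dagger M_y=1$. They map $\ket\Psi=\bigotimes_l\ket{\phi_l}$ to
$\sqrt{p_y}$ times a maximally entangled state of rank $D_y$. For $t\ge1$ write
$\ket{\phi_l}=\ket{\phi_l^\le}+\ket{\phi_l^>}$, where the first part contains the
Schmidt terms with $i\le t$. With $\ket{\Psi^>}=\bigotimes_l\ket{\phi_l^>}$ we
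have
\begin{equation}
\ket\Psi-\ket{\Psi^>}=\sum_{l=1}^L\ket{\phi_1^>}\cdots\ket{\phi_{l-1}^>}
\ket{\phi_l^\le}\ket{\phi_{l+1}}\cdots\ket{\phi_L}.
\end{equation}
The $l$th term has Schmidt rank at most $t$ across the cut through link $l$, and
$M_y$ is a product across that cut. So $M_y(\ket\Psi-\ket{\Psi^>})$ has Schmidt
rank at most $Lt$ between the end nodes. By the Eckart--Young theorem, any such
vector is at squared distance at least $p_y(1-Lt/D_y)_+$ from $M_y\ket\Psi$,
where $z_+=\max(z,0)$. This squared distance is $\|M_y\ket{\Psi^>}\|^2$. Summing
over $y$ gives
\begin{equation}\label{tail}
\E\,(1-Lt/D)_+\le\|\ket{\Psi^>}\|^2=\Pr(\min_lI_l>t).
\end{equation}
We integrate this against $dt/t$ over $t\ge1$. The right side gives
$\E\ln\min_lI_l$. On the left, the integral is $\ln(D/L)-1+L/D$ for $D\ge L$ and
zero otherwise, so it is always at least $\ln(D/L)-1$.

In the other direction, a single known link can be converted into a maximally
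entangled state of rank $i$ with probability
$i(\lambda_i-\lambda_{i+1})$~\cite{hardy,jp}. The rank is then at least $i$ with
probability $i\lambda_i+\sum_{s>i}\lambda_s\ge\Pr(I\ge i)$. Doing this on each
link and teleporting yields at least $\E\log\min_lI_l$. Therefore, for every
pure-state chain,
\begin{equation}\label{oneshot}
0\le Y_{\rm opt}-\E\log\min_lI_l\le\log(\eu L).
\end{equation}
This answers the question of Ref.~\cite{hs} up to a constant that depends on
neither the states nor their dimensions. For two links the constant is below
$2.5$ ebits.

To compare with our scheme, take $\ket\phi=\ket\psi^{\otimes n}$ with $x=q/p<1$.
By Eq.~(\ref{dec}) its Schmidt terms carry the labels $(m,K,w)$ and the
probabilities $\pi_K$. Drawing one of them produces $m$, $K$ and $I$ together,
and $m$ has the distribution $P_m$. As $\pi_K$ decreases with $K$, we have
$I\le N_K=\sum_{i\le K}\binom ni$. Put $Q=N_K/d_m$. Summing a geometric series
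gives
\begin{equation}
\sum_KN_K\pi_K=\sum_i\binom ni\sum_{K\ge i}\pi_K\le\frac1{1-x}.
\end{equation}
Also $\sum_md_m\pi_{m+s}\le x^s\sum_md_m\pi_m\le x^s$. Writing $K=m+s$ and using
the Cauchy--Schwarz inequality for the sum over $m$, we find
\begin{align}
\E\sqrt Q&=\sum_{s\ge0}\ \sum_{m\le(n-s)/2}
\sqrt{d_m\pi_{m+s}}\,\sqrt{N_{m+s}\pi_{m+s}}\nonumber\\
&\le\frac1{(1-\sqrt x)\sqrt{1-x}}\equiv c(x).\label{cs}
\end{align}
On the chain, the link with the smallest $d_{m_l}$ shows that
$\min_lI_l/\min_ld_{m_l}\le\max_lQ_l\le(\sum_l\sqrt{Q_l})^2$.
Equations~(\ref{yield}), (\ref{oneshot}) and (\ref{cs}), with Jensen's
inequality, now give
\begin{equation}\label{gap}
0\le Y_{\rm opt}-Y\le\log(\eu L)+2\log\sum_{l=1}^Lc(x_l)
\end{equation}
for every $n$. For two links with $p=0.8$, for instance, no protocol gains as
much as seven ebits over ours, however many pairs are processed. The constant
diverges as the inputs approach maximal entanglement, although the output remains
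exact.

Finally, we evaluate the yield when all links have the same $p>q$. Let
$H=-p\log p-q\log q$ and $B_K=\binom nK\pi_K$. Since
$-\log\pi_K=nH+(K-nq)\log(p/q)$,
\begin{equation}
\log d_m=nH+(K-nq)\log\frac pq-\frac12\log n+\zeta ,
\end{equation}
where $\zeta=\log(\sqrt nB_K)-\log[\binom nK/d_m]$. The first term of $\zeta$ is
bounded above by Stirling's formula. Its mean is bounded below, because the
binomial entropy is at most $\frac12\log[2\pi\eu(npq+\frac1{12})]$. The logarithm
in the second term lies between $0$ and $\log Q$, whose mean is at most
$2\log c(x)$. Thus $\E|\zeta|=O(1)$.

We also use the mean central limit theorem~\cite{goldstein}. For a sum of $n$
independent copies of a centered variable $X$, it gives a coupling to a Gaussian
of the same mean and variance with mean absolute difference at most
$\E|X|^3/\E X^2$. Here this means $\E|K-nq-\sqrt{npq}\,Z|\le1$ for a standard
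normal $Z$. Applying it on each link and taking the minimum, we conclude that
both $Y$ and $Y_{\rm opt}$ equal
\begin{equation}\label{asym}
nH-\mu_L\sigma\sqrt n-\tfrac12\log n+O(1)
\end{equation}
for fixed $p$ and $L$. Here $\sigma=\sqrt{pq}\,\log(p/q)$, and $\mu_L$ is the
expected maximum of $L$ independent standard normals, with $\mu_1=0$ and
$\mu_2=1/\sqrt\pi$.

The case $L=1$ is known~\cite{mh}. A minimum of Gaussians also governs the
entropy of random tensor networks with two competing cuts, up to
$O(\log n)$~\cite{cheng}. Equation~(\ref{asym}) shows that in concentration this
loss is unavoidable for every LOCC protocol, and it fixes the logarithmic term.
With one pair per link, a middle node costs nothing in optimal
yield~\cite{bvk,hs}. With $n$ pairs per link it costs $\sigma\sqrt{n/\pi}+O(1)$
ebits. For comparison, swapping two unknown pairs as in Ref.~\cite{yang} gives
$2pq$ ebits, while Eq.~(\ref{asym}) asymptotically gives $H\ge4pq$ ebits from the
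same two pairs. The ratio $H/2pq$ diverges for weakly entangled inputs.

In conclusion, collective cavity decay concentrates unknown atomic entangled
states with an essentially optimal yield. The scheme has three advantages.
(a)~Neither the Schmidt coefficients nor the Schmidt basis need be known, and
different links may carry different states. (b)~Each link is concentrated with
leaky cavities, global pulses and photon counting alone, and in the ideal limit
the fidelity is one even with inefficient counters. (c)~In the three-party layout
and in longer chains, the yield matches the best LOCC protocol for known states
in every term that grows with $n$. The scheme does assume identical pure pairs
within a link and equal couplings within a cavity. The estimate (\ref{err})
requires a large cooperativity, and it does not cover the optional step
(\ref{strings}) or the teleportation. For large $n$, splitting the output into
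separate two-atom Bell pairs requires further local logic.

\end{document}
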